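\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The complexity of the structured coalescent likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how well the likelihood of a dated genealogy with $n$ tips can be approximated in polynomial time under the structured coalescent.
For every fixed model with positive coalescence rates and nonzero migration, approximation within a factor $\exp(n^{1-\eps})$ is NP-hard.
When migration is irreducible, a factor $\exp(O(n\log n))$ is attainable.
With two demes, and the demes of the branch points given, the likelihood reduces to a permanent.
This yields an approximation scheme for the seed-bank coalescent and completes the classification of two-deme models.
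The proofs rest on the fact that lineages interact only through their counts.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Phylogeography} uses the genealogy of a sample to learn how a population is subdivided and how its members move among the subdivisions.
Its standard model is the structured coalescent \citep{Takahata1988,Notohara1990}, in which ancestral lineages migrate among \emph{demes} and can merge only while they share one.
The demes may be regions, host species, risk groups, or the active and dormant states of an organism.

Inference under this model rests on one computation.
We are given a dated genealogy and the demes of its tips, and we want its likelihood, with the unobserved movements of the lineages integrated out.
As far as we know, it has remained open whether this can be done in polynomial time, either exactly or with a useful guarantee on the error.
The question differs from that of finding the best tree, which is known to be hard in related settings \citep{Roch2006}: here both the tree and the parameters are given.

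The methods in use are of three kinds.
The first samples the migration history by Markov chain Monte Carlo \citep{Beerli1999,Ewing2004,Vaughan2014}.
It is exact in the limit of long runs, but comes with no bound on the length required.
The second solves a differential equation for the joint demes of all lineages \citep{Mueller2017}.
It too is exact, but with $d$ demes and $\ell$ lineages it has $d^\ell$ unknowns.
The third treats the lineages as independent, or nearly so \citep{Volz2012,DeMaio2015,Mueller2017}.
It is fast, and its accuracy has been assessed by simulation.
Linear birth-death models avoid the difficulty, because their lineages are independent by assumption \citep{Stadler2013}.

Lineage counts play a central role in the work of \citet{King2022} on unstructured populations.
They showed that, given the hidden history of the population, the probability of a genealogy is a product of local factors in which the lineages enter only through their number.
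The history can then be integrated out by a filter that carries counts alone.
\citet{King2024} extended the filter to structured populations, where it must also track the deme of each lineage.

In the structured coalescent, too, lineages interact only through their counts, and in this paper we use this fact in three ways.
First, because only counts matter, a stretch of time couples all the branches that cross it, however far apart they lie in the tree.
This lets a genealogy encode an arbitrary graph.
We deduce that, in every model with positive coalescence rates and some migration, the likelihood is NP-hard to approximate within $\exp(n^{1-\eps})$ (Theorem~\ref{thm:hard}).
Second, a filter on counts alone achieves a factor $\exp(O(n\log n))$ when migration is irreducible, so that the exponent is sharp for such models (Theorem~\ref{thm:counts}).
Third, with two demes the count can be carried as a flow through a network.
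This gives approximations of arbitrary accuracy once the demes of the branch points are known (Theorem~\ref{thm:perm}).

Two of our devices are borrowed.
The use of maximum cuts to show that an antiferromagnetic partition function is hard to approximate follows \citet{Jerrum1993}.
The passage from flows to permanents is a standard one, used for approximate counting by \citet{Jerrum2004}.

In \S\ref{sec:prelims} we define the likelihood and prove two elementary estimates, and in \S\ref{sec:examples} we list some familiar models.
In \S\ref{sec:encode} we construct the genealogies that encode graphs.
The main theorems are in \S\ref{sec:results}.
We specialize the constructions in \S\ref{sec:illus}, and describe their implications and limits in \S\ref{sec:discussion}.

\section{Mathematical preliminaries}
\label{sec:prelims}

\para{The structured coalescent}
A model consists of demes $1,\dots,d$, coalescence rates $\gamma_i\ge0$, and migration rates $m_{ij}\ge0$ for $i\ne j$, all rational.
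Time runs into the past.
Each lineage in deme $i$ moves to deme $j$ at rate $m_{ij}$, and each pair of lineages in deme $i$ merges at rate $\gamma_i$.
Let $m_i=\sum_{j\ne i}m_{ij}$ and $\bar\gamma=\max_i\gamma_i$.
Let $Q$ be the generator with off-diagonal entries $m_{ij}$, and put $P(t)=e^{tQ}$.
The \emph{migration graph} has an arc $i\to j$ whenever $m_{ij}>0$.
The model is fixed throughout.
The constant $C$, which may change from line to line, and the constants implicit in $O(\cdot)$ depend on the model alone.

\para{Genealogies and colorings}
A \emph{genealogy} $G$ is a rooted tree with $n\ge2$ tips, in which every internal node has at least two children.
The tips carry demes.
The nodes carry nonnegative rational times, written in binary, which do not decrease toward the root.
The time $T$ of the root is the \emph{height}.
We call $G$ \emph{contemporaneous} if all its tips have time $0$.
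We call it \emph{strict} if it is binary, its edges have positive length, and its internal nodes have distinct times.

An edge $e$ joins a child $e^-$ to a parent $e^+$ and has length $|e|$.
It is \emph{alive} from the time of $e^-$ up to, but not including, that of $e^+$.
At most $n$ edges are alive at once.
A \emph{coloring} $\sigma$ assigns a deme to every node, in agreement with the demes of the tips.

\para{Lineage counts and the likelihood}
Given $\sigma$, let each edge $e$ carry an independent Markov chain with generator $Q$, started in $\sigma(e^-)$ and run for time $|e|$.
Write $\E_\sigma$ for expectation, and $A_\sigma$ for the event that every edge $e$ ends in $\sigma(e^+)$.
The \emph{lineage count} $\ell_i(t)$ is the number of edges that are alive and in deme $i$ at time $t$.
Put
\[
q(\ell)=\sum_i\gamma_i\binom{\ell_i}{2},\qquad
H=\int_0^T q(\ell(t))\,dt,\qquad
\Gamma(\sigma)=\prod_{v}\gamma_{\sigma(v)}^{\,c(v)-1},
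\]
where $v$ runs over the internal nodes and $c(v)$ is the number of children of $v$.
The \emph{weight} of $\sigma$ and the \emph{likelihood} of $G$ are
\begin{equation}\label{eq:lik}
W(\sigma)=\Gamma(\sigma)\,\E_\sigma\bigl[e^{-H};A_\sigma\bigr],\qquad L(G)=\sum_\sigma W(\sigma).
\end{equation}
For strict $G$, this is the usual density of the labeled tree and its node times.
Indeed, the density of a complete history is the product of the rates of its events and the exponential of minus the integrated total rate.
The migration terms form the density of the independent chains, and the remaining terms are $\Gamma(\sigma)e^{-H}$.

By the Markov property, we may cut an edge at any time and sum over the deme at the cut.
We will often use the fact that adding, removing, or moving one of at most $n$ lineages changes $q$ by at most $\bar\gamma n$.

\para{The filter equation}
Let $x$ list demes for the edges alive at time $t$.
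The \emph{partial weight} $w(t,x)$ is the sum in Eq.~\ref{eq:lik}, taken over the part of $G$ more recent than $t$, with these edges required to be in the demes $x$ at time $t$.
Let $\hat w(t,\ell)$ be the sum of $w(t,x)$ over all $x$ with counts $\ell$.
Since $q$ depends only on the counts, $\hat w$ satisfies a closed equation between node times:
\begin{equation}\label{eq:filter}
\frac{\partial\hat w}{\partial t}(\ell)=\sum_{i\ne j}m_{ij}\bigl[(\ell_i+1)\,\hat w(\ell+\mathbf 1_i-\mathbf 1_j)-\ell_i\,\hat w(\ell)\bigr]-q(\ell)\,\hat w(\ell).
\end{equation}
Here $\mathbf 1_i$ is a unit vector, and $\hat w$ vanishes at vectors with a negative entry.
The closure fails at the internal nodes, because each of them singles out particular edges.

\para{Approximation}
A number approximates $L$ \emph{within a factor} $F$ if it lies between $L/F$ and $FL$.
A \emph{randomized approximation scheme} achieves the factor $1+\eps$ with probability at least $3/4$, in time polynomial in the input length and $1/\eps$.
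For genealogies, we also allow time polynomial in $T$, since $\log L$ can itself be of order $T$.
Our hard instances all have height polynomial in $n$.

To avoid confusion with genealogies, we say that an undirected graph has \emph{vertices} and \emph{links}.
We use three known results.
\begin{enumerate}
\item[(i)] Deciding whether a graph has a vertex cover of a given size is NP-hard \citep{Karp1972}.
\item[(ii)] For a $3$-regular graph with $\nu$ vertices, let $\chi^*$ be the least number of links left uncut by a division of the vertices into two classes.
There are constants $a<a'$ for which it is NP-hard to distinguish $\chi^*\le a\nu$ from $\chi^*\ge a'\nu$ \citep{Berman1999}.
Parallel links are allowed.
\item[(iii)] The permanent of a nonnegative rational matrix has a randomized approximation scheme \citep{Jerrum2004}.
\end{enumerate}

\para{Ties}
Our constructions use multifurcations.
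The following lemma removes them.

\begin{lemma}\label{lem:ties}
Resolve the multifurcations of $G$ by edges of length zero.
Then increase each internal node time by at most $\iota<1$, so as to obtain a strict genealogy $G'$.
The first step does not change the likelihood.
The second changes the weights of the colorings by a total of at most $C^n(1+T)\iota$ in absolute value.
\end{lemma}

\begin{proof}
An edge of length zero forces its ends to have the same color, which gives the first claim.
For the second, give each edge the same path in both genealogies, as a function of the time since the edge began.
The two versions of $A_\sigma$ differ with probability $O(n\iota)$.
An edge with $N_e$ jumps is in different demes in the two genealogies, or alive in only one, for a total time of at most $(N_e+2)\iota$.
Each such discrepancy changes $q$ by $O(n)$, so $\E_\sigma|H-H'|=O(n^2(1+T)\iota)$.
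Finally, $|e^{-H}-e^{-H'}|\le|H-H'|$ and $\sum_\sigma\Gamma(\sigma)\le C^n$.
\end{proof}

\para{Short edges}
Choose one end of each edge.
Let $H_\sigma$ be the value that $H$ takes when every edge keeps, throughout its life, the color of its chosen end.
Define
\[
p^\pm_{ij}(t)=\mathbf 1\{i=j\}\,e^{-m_it}+e^{\pm\bar\gamma nt}\bigl(P_{ij}(t)-\mathbf 1\{i=j\}\,e^{-m_it}\bigr).
\]
If $nt\le1$, then $p^\pm_{ii}(t)=1+O(t)$, while for $i\ne j$ we have $p^\pm_{ij}(t)=P_{ij}(t)(1+O(nt))=O(t)$.

\begin{lemma}\label{lem:short}
For a genealogy, or for the forest obtained by cutting it at some time,
\[
\prod_e p^-_{\sigma(e^-)\sigma(e^+)}(|e|)\ \le\ e^{H_\sigma}\,\E_\sigma\bigl[e^{-H};A_\sigma\bigr]\ \le\ \prod_e p^+_{\sigma(e^-)\sigma(e^+)}(|e|).
\]
\end{lemma}

\begin{proof}
On $A_\sigma$, an edge that does not jump has the color of both its ends.
Hence $|H-H_\sigma|\le\bar\gamma n\sum|e|$, where the sum is over the edges that jump.
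Insert this bound and use the independence of the edges.
\end{proof}

\section{Examples}
\label{sec:examples}

\para{Island and stepping-stone models}
Here all $\gamma_i$ are positive, and lineages move in both directions between neighboring demes.
The migration graph is strongly connected.

\para{Source-sink models}
When one population seeds another and receives nothing back, lineages move in one direction only.
With two demes, $m_{12}>0=m_{21}$, and the migration graph has no directed cycle.

\para{Seed-bank coalescent}
In the model of \citet{Blath2016}, lineages alternate between an active state and a dormant one, and only active lineages merge.
Thus $d=2$ and $\gamma_1>0=\gamma_2$.
Every branch point is known to lie in deme~$1$, although the path along each edge is hidden.

\para{Models we do not treat}
We exclude mergers between lineages in different demes, which occur in the epidemic models of \citet{Volz2012}.
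We also exclude randomly varying deme sizes.

\section{Genealogies that encode graphs}
\label{sec:encode}

In this section, all $\gamma_i$ are positive and the migration graph has at least one arc.
We give one construction for the case that it contains a directed cycle, and another for the case that it does not.
In both, each vertex of an input graph is represented by a line of descent, its \emph{spine}.
Each link is represented by an interval of time, a \emph{window}, during which the lineage counts compare two spines.

\para{Models with a migration cycle}
Number the demes so that the arc $1\to2$ lies on a directed cycle.
Let $r$ be the length of a shortest path from $2$ to $1$.
For small $t$,
\[
P_{12}(t)=m_{12}\,t\,(1+O(t)),\qquad P_{21}(t)=\mu\,t^r(1+O(t)),\qquad \mu=(Q^r)_{21}/r!>0.
\]
Fix integers $s_1,s_2\ge2r+1$ with $\gamma_1s_1=\gamma_2s_2$, and put $\kappa=(\gamma_1+\gamma_2)/2$.

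Take a $3$-regular graph with $\nu$ vertices and with links $f=1,\dots,3\nu/2$.
Let $A\ge4$ be an integer, to be chosen later.
Our constants will not depend on $A$, although we assume that $\nu$ is large in terms of $A$.
Put
\[
B=\nu^A,\qquad \beta=\bigl\lfloor\tfrac1{10}\log B\bigr\rfloor,\qquad \delta=\frac{\beta}{\kappa B^2},\qquad \tau=3\nu\delta,\qquad \eta_2=B^{-3}.
\]
With $g=\gamma_1^{s_1-1}\gamma_2^{s_2-1}$, define $u_1=g\gamma_1^2\,\mu\,\eta_2^r$ and $u_2=g\gamma_2^2\,m_{12}\,\eta_1$.
Here $\eta_1$ is a rational number chosen so that
\begin{equation}\label{eq:balance}
u_1/u_2=e^{(\gamma_1-\gamma_2)\delta B}\,(1+O(\tau)).
\end{equation}
Since $\delta B\to0$, the number $\eta_1$ has the same order as $\eta_2^r$.

The window of link $f$ is $[t_f,t_f+\delta)$, where $t_f=(2f-1)\delta$.
The genealogy $G$ is assembled as follows.
\begin{enumerate}
\item[(a)] A \emph{unit} for link $f$ is a node at time $t_f$ with two children, its \emph{anchors}.
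For $i=1,2$, anchor $i$ has time $t_f-\eta_i$, and its children are $s_i$ tips in deme $i$ at time $0$.
\item[(b)] For each link $f$ and each of its two vertices, there is a \emph{spine node} at time $t_f+\delta$, which has $B$ units among its children.
The edges from units to spine nodes are called \emph{stems}.
\item[(c)] The three spine nodes of a vertex are joined in order of time, each being a child of the next.
\item[(d)] The last spine nodes of all $\nu$ vertices are the children of the root, which has time $\tau+\nu^{-2}$.
\end{enumerate}
Thus $G$ is contemporaneous and has $n=3\nu B(s_1+s_2)$ tips.
The choice of parameters gives
\begin{equation}\label{eq:scales}
n\nu\tau\le1,\qquad n^2\eta_2\le1,\qquad n\eta_2=O(\tau),\qquad \tau\le B^{-3/2}.
\end{equation}

The idea is that each unit needs one change of deme, and is nearly indifferent as to its direction.
The $B$ stems below a spine node therefore take the color of that node.
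In window $f$, the counts favor an even division of the $2B$ stems between the two demes.

A coloring of $G$ defines a \emph{cut} of the graph: a vertex goes into class $2$ if its first spine node has color $2$, and into class $1$ otherwise.
Let $L_1(G)$ be the total weight of the colorings that give the root color $1$.

\begin{lemma}\label{lem:cycle}
There is a number $\Xi$, whose logarithm is polynomially bounded and can be computed to within $1$ in polynomial time, with the following properties.
The colorings whose cut leaves at least $\chi$ links uncut have total weight at most $C^\nu\,\Xi\,e^{-\beta\chi}$.
Moreover,
\[
\nu^{-C\nu}\,\Xi\,e^{-\beta\chi^*}\le L_1(G)\le L(G)\le C^\nu\,\Xi\,e^{-\beta\chi^*}.
\]
\end{lemma}

\begin{proof}
Cut $G$ at time $\tau$.
The part beyond the cut has $\nu$ edges of length $\nu^{-2}$, on which $H\le\bar\gamma$.
It contributes a factor of at most $C^\nu$.
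If these edges start in demes $1$ and $2$, the terms with root color $1$ contribute at least $\nu^{-C\nu}$.

Apply Lemma~\ref{lem:short} to the forest below the cut.
For an edge that starts at a tip, choose the tip as its end, and for a stem choose the spine node.
The other edges join anchors to units or lie on spines, and their total length is $O(n\eta_2+\nu\tau)$.
By Eq.~\ref{eq:scales}, omitting them from the counts changes $H_\sigma$ by $O(1)$.
What remains depends only on the coloring $\xi$ of the spine nodes, and we call it $H^\circ(\xi)$.
For fixed $\xi$, the sum over the colors of the units and anchors therefore factorizes, in both bounds of Lemma~\ref{lem:short}.

Consider one unit, whose spine node has color $j$.
Assign to it one factor $\gamma_j$ from that node.
This accounts for the rates at the spine nodes up to a factor $C^{\pm\nu}$.
Suppose first that $j\in\{1,2\}$, that the unit has color $j$, and that each anchor $i$ has color $i$.
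By Eq.~\ref{eq:scales}, this term equals $u_j(1+O(\tau))$.
Every other term, for any $j$, is $O(\tau\eta_2^r)$, as the following cases show.
\begin{enumerate}
\item[(1)] If anchor $i$ does not have color $i$, all $s_i$ of its tips must move.
The term is $O(\tau^{2r+1})$, and $\tau^{2r}\le\eta_2^r$.
\item[(2)] If both anchors have their own colors and the unit's color is neither $1$ nor $2$, the term is $O(\eta_1\eta_2)$.
\item[(3)] If both anchors have their own colors and the unit's color is in $\{1,2\}$ but differs from $j$, the term is $O(\eta_2^r\delta)$.
\end{enumerate}
Hence a unit contributes $u_j(1+O(\tau))$ if $j\in\{1,2\}$, and $O(\tau)\,u_1$ otherwise.
There are $3\nu B$ units, so the factors $1+O(\tau)$ multiply to $e^{O(1)}$.

Next suppose that $\xi$ takes only the values $1$ and $2$.
Outside the windows, only edges that start at tips are counted in $H^\circ$, and these do not depend on $\xi$.
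In window $f$, there are $K_i=2Bs_i(3\nu/2-f)$ such edges in deme $i$, for $i=1,2$, and $\gamma_1K_1=\gamma_2K_2$.
If $B+z$ of the stems lie in deme~$1$, the integrand is
\[
\gamma_1\binom{K_1+B+z}{2}+\gamma_2\binom{K_2+B-z}{2}
=\mathrm{const}+\kappa z^2+(\gamma_1-\gamma_2)Bz+O(B).
\]
Here $z=B(b_f-1)$, where $b_f$ is the number of spine nodes of link $f$ that have color $1$.
On multiplication by $\delta$, the quadratic term becomes $\beta$ if the two spine nodes agree, and $0$ otherwise.
The linear term adds $(\gamma_1-\gamma_2)\delta B^2$ to $H^\circ$ for each spine node of color $1$.
By Eq.~\ref{eq:balance}, this is canceled by the factor $(u_1/u_2)^B$ from the units of that node.
The error terms sum to $O(1)$.

Let $\chi(\xi)$ be the number of links whose two spine nodes agree.
Put $\Xi=u_2^{3\nu B}\exp(3\nu\beta/2-H^\circ(\xi_2))$, where $\xi_2$ is identically $2$.
We have shown that, apart from the factors $p^\pm$ of the spine edges, $\xi$ contributes
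\begin{equation}\label{eq:ising}
C^{\pm\nu}\,\Xi\,e^{-\beta\chi(\xi)}.
\end{equation}
The lower bound follows on coloring each spine, up to time $\tau$, by the class of its vertex in an optimal cut.

For the upper bounds, let $\xi$ be arbitrary.
Let $\xi'$ be obtained from it by changing every color outside $\{1,2\}$ to $1$.
Each change alters $H^\circ$ by at most $\bar\gamma n\delta B\le\bar\gamma B$.
Thus the upper bound in Eq.~\ref{eq:ising} holds for $\xi$, with $\chi(\xi')$ in the exponent and a further factor $(C\tau)^B\le\tau$ for each changed node.

Call a vertex \emph{pure} if its three spine nodes have the same color, and this color is $1$ or $2$.
Any other vertex supplies a factor $O(\tau)$, either from a changed node or from a spine edge whose ends disagree.
Suppose there are $k$ such vertices and that the cut leaves at least $\chi$ links uncut.
Then $\chi(\xi')\ge\chi-3k$, so $\xi$ contributes at most
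\[
C^\nu\,\Xi\,e^{-\beta\chi}\,(\tau e^{3\beta})^k\le C^\nu\,\Xi\,e^{-\beta\chi}.
\]
There are at most $d^{4\nu}$ ways to color the spine nodes and the cut points, which completes the proof.
\end{proof}

\para{Models without a migration cycle}
Now suppose that the migration graph is acyclic.
Let deme $2$ have an incoming arc and no outgoing one.
Among the other demes from which $2$ can be reached, let deme $1$ come last in a topological order.
The only path from $1$ to $2$ is then the arc $1\to2$.

We use tips in demes $1$ and $2$ only, with at least one in deme $2$.
The root must then lie in deme $2$, so no lineage can visit a third deme, and each edge jumps at most once.
A history with $N$ jumps has density
\begin{equation}\label{eq:oneway}
\Gamma(\sigma)\,m_{12}^N\exp\Bigl(-\int_0^T\bigl[q(\ell(t))+m_1\ell_1(t)\bigr]\,dt\Bigr).
\end{equation}

Take a graph with $\nu$ vertices and links $f=1,\dots,\omega$, together with a cover size $k\ge1$.
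By adding isolated vertices, we may assume that $\nu>k$ and $\gamma_1(\nu-k-\frac12)\ge\gamma_2(k+1)$.
Fix an integer $b\ge1$ with $\gamma_1(2b-1)\ge\gamma_2$, and let $S\ge2$ be an integer.
The windows are $I_j=[(j-1)S,jS)$, for $j=1,\dots,2\omega$.
All tips have time $0$.
\begin{enumerate}
\item[(a)] Each vertex has a spine, which starts at a tip in deme $1$.
\item[(b)] For each link $f$ and each of its two vertices, $b$ further tips in deme $1$, called \emph{twigs}, join the spine of that vertex.
They do so at a single spine node, at time $(2f-1)S$.
\item[(c)] There are $M_1$ tips in deme $2$, called \emph{ballast}.
Their lineages merge with one another at the ends of windows, so that $M_j$ of them are alive in $I_j$.
\item[(d)] All remaining lineages meet at the root, at time $2\omega S$.
\end{enumerate}
The number of spines and twigs alive in $I_j$ is $F_j=\nu+2b(\omega-\lfloor j/2\rfloor)$.
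If $x$ of them lie in deme $2$, the integrand in Eq.~\ref{eq:oneway} is
\[
q_j(x)=\gamma_1\binom{F_j-x}{2}+\gamma_2\binom{M_j+x}{2}+m_1(F_j-x).
\]
We set the \emph{target} $k_j$ equal to $k+1$ for odd $j$ and to $k$ for even $j$, and we choose
\[
M_j=\Bigl\lceil\frac{\gamma_1(F_j-k_j-\frac12)+m_1}{\gamma_2}\Bigr\rceil-k_j.
\]
The condition on $b$ makes $M_j$ nonincreasing, and the condition on $\nu$ gives $M_{2\omega}\ge1$.
The genealogy is therefore well defined, and its size $n=O(\nu+\omega)$ does not depend on $S$.

The difference $q_j(x+1)-q_j(x)=\gamma_2(M_j+x)-\gamma_1(F_j-x-1)-m_1$ increases in steps of $\gamma_1+\gamma_2$.
At $x=k_j$ it lies in $[\gamma_1/2,\,\gamma_1/2+\gamma_2)$.
Consequently,
\begin{equation}\label{eq:target}
q_j(x)\ge q_j(k_j)+\gamma_1/2\qquad\text{for all }x\ne k_j.
\end{equation}
Put $H^*=S\sum_jq_j(k_j)$.
Call a coloring \emph{good} if the vertices that have a spine node of color $2$ form a vertex cover of size at most $k$.

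\begin{lemma}\label{lem:acyclic}
The colorings that are not good have total weight at most $(CnS)^{2n}\exp(-H^*-\gamma_1S/2)$.
If the graph has a vertex cover of size $k$, then $L(G)\ge\exp(-H^*-Cn^3)$.
\end{lemma}

\begin{proof}
Suppose that a history attains $x=k_j$ at some time in every window $I_j$.
Then $x$ falls between a time in $I_{2f-1}$ and a time in $I_{2f}$.
Migration can only increase $x$, so one of the two spine nodes of link $f$ has color $2$.
That spine stays in deme $2$ thereafter.
In the last window no twigs remain, and at some time exactly $k$ spines are in deme $2$.
Hence the coloring is good.

A history whose coloring is not good therefore misses the target throughout some window.
By Eq.~\ref{eq:target}, its integral in Eq.~\ref{eq:oneway} is at least $H^*+\gamma_1S/2$.
Each of the fewer than $2n$ edges has at most one jump time, which ranges over an interval of length at most $nS$.
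Summing over colorings and integrating over jump times gives the first claim.

For the second, fix a cover of size $k$.
Let its spines jump during $[0,1)$, and let the other spines jump during the last unit of time before the root.
For each link $f$, consider the twigs of that link that join spines in the cover.
Let one of them jump in the first unit of time of $I_{2f-1}$, and the others in the last unit of time of $I_{2f-1}$.
No other edge jumps.
Then $x$ equals its target except during $2\omega+1\le n$ unit intervals, on which the integrand is $O(n^2)$.
Integrating Eq.~\ref{eq:oneway} over these jump times gives the bound.
\end{proof}

\section{Results}
\label{sec:results}

\para{Hardness}
Suppose first that the migration graph has a cycle, and apply Lemma~\ref{lem:cycle} to the two cases of (ii).
The lower bound for $\log L_1$ when $\chi^*\le a\nu$ exceeds the upper bound for $\log L$ when $\chi^*\ge a'\nu$ by at least
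\[
(a'-a)\,\beta\nu-C\nu\log\nu.
\]
Since $\beta\ge\frac{A}{10}\log\nu-1$, we can fix $A$ so that this gap is at least $\nu\log\nu$.
As $n=O(\nu^{A+1})$, an approximation within $\exp(n^c)$, with $c=1/(A+2)$, distinguishes the two cases.

Sampling at different times allows us to widen the gap.
Take $R$ copies of $G$, shifted in time by $0,1,\dots,R-1$, and make the root of each copy a child of the root of the next.
Call the result $G_R$.
The height of $G$ is less than $1$, so the copies do not overlap, and
\begin{equation}\label{eq:stack}
\bigl(L_1(G)/C\bigr)^R\le L(G_R)\le\bigl(C\,L(G)\bigr)^R.
\end{equation}
For the upper bound, note that the connecting edges can only increase $H$.
For the lower bound, give every root color $1$ and keep the connecting edges in deme~$1$.
Each stays there with probability $e^{-m_1}$.
It adds to $H$ at most $\bar\gamma$ times the total length of $G$, which is at most $n\tau+1/\nu\le2$.

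By Eq.~\ref{eq:stack}, the gap for $G_R$ is at least $R(\nu\log\nu-C)$.
The genealogy $G_R$ has $Rn$ tips, and $R\ge(Rn)^{1-\eps}$ when $R=n^{\lceil1/\eps\rceil}$.
An approximation within $\exp((Rn)^{1-\eps})$ therefore distinguishes the two cases.

Now suppose that the migration graph is acyclic.
If there is no vertex cover of size $k$, then no coloring is good.
The two bounds of Lemma~\ref{lem:acyclic} differ, on the logarithmic scale, by $\gamma_1S/2-O(n^3+n\log S)$.
For any $c>0$, the choice $S=n^{\lceil c\rceil+3}$ makes this larger than $2n^c+1$ for large $n$.
An approximation within $\exp(n^c)$ therefore decides problem (i).

All the thresholds above have polynomially bounded logarithms.
By Lemma~\ref{lem:ties}, we can thus pass to strict genealogies, using polynomially many bits and a negligible change in the thresholds.
We have proved the following.

\begin{thm}\label{thm:hard}
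Suppose that every $\gamma_i$ is positive and that some $m_{ij}$ is positive.
\begin{enumerate}
\item[(a)] For every $\eps>0$, it is NP-hard to approximate $L(G)$ within $\exp(n^{1-\eps})$.
\item[(b)] For some $c>0$, it is NP-hard to approximate $L(G)$ within $\exp(n^c)$ on contemporaneous genealogies.
\item[(c)] If the migration graph is acyclic, then (b) holds for every $c>0$.
\end{enumerate}
In each case, $G$ may be required to be strict and of height polynomial in $n$.
\end{thm}

The same instances obstruct sampling.

\begin{corol}\label{cor:sample}
Under the hypotheses of Theorem~\ref{thm:hard}, suppose that a polynomial-time algorithm draws a coloring from the distribution $W(\sigma)/L(G)$, to within total variation distance $1/2$, for all strict contemporaneous genealogies of polynomial height.
Then $\mathrm{NP}=\mathrm{RP}$.
\end{corol}

\begin{proof}
In the cyclic case, suppose that $\chi^*\le a\nu$.
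By Lemmas~\ref{lem:ties} and~\ref{lem:cycle}, all but a vanishing fraction of the weight lies on colorings whose cut leaves fewer than $a'\nu$ links uncut.
In the acyclic case, suppose that a cover of size $k$ exists.
By Lemmas~\ref{lem:ties} and~\ref{lem:acyclic}, all but a vanishing fraction of the weight lies on good colorings.
In either case, the sampler finds a checkable certificate with probability at least $1/2-o(1)$.
In the alternative case of (i) or (ii), no such certificate exists.
\end{proof}

\para{A filter on counts alone}
Equation~\ref{eq:filter} has at most $(n+1)^d$ unknowns, but does not close at the nodes.
If every deme can be reached from every other, we can force it to close at a cost of a polynomial factor for each edge.

\begin{thm}\label{thm:counts}
If the migration graph is strongly connected, then $L(G)$ can be approximated within $\exp(O(n\log n))$ by a deterministic algorithm, in time polynomial in the input length and $T$.
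\end{thm}

\begin{proof}
Put $\iota=n^{-3}$.
Group the node times, including those of the tips, into maximal runs in which consecutive times differ by less than $\iota$.
Call the closed interval spanned by a run a \emph{burst}.
The bursts have total length at most $2n\iota$.
Omitting them from the integral $H$ therefore changes $L$ by a bounded factor, and we work with this modified likelihood.
Between bursts, $\hat w$ obeys Eq.~\ref{eq:filter}.

Let $w$ be the partial weight just before a burst other than the first.
There are no nodes in the preceding interval of length $\iota$.
This interval contributes at most $\bar\gamma n^2\iota$ to $H$, and every entry of $P(\iota)$ is at least $\iota^d/C$.
It follows that
\begin{equation}\label{eq:smooth}
w(x)\le n^C\,w(x')\qquad\text{whenever $x$ and $x'$ differ in one coordinate.}
\end{equation}

Suppose that $k$ of the lineages end in this burst.
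Write $x=(y,z)$, where $z$ lists the demes of these $k$ lineages, and let $z_1=(1,\dots,1)$.
By Eq.~\ref{eq:smooth}, $w(y,z)$ is within a factor $n^{Ck}$ of $w(y,z_1)$.
Let $v(\ell)$ be the sum of $w(y,z_1)$ over the $y$ with counts $\ell$.
Then
\begin{equation}\label{eq:close}
v(\ell)\le\hat w(\ell+k\mathbf 1_1)\le n^{Ck}\,v(\ell).
\end{equation}
The first inequality is immediate.
For the second, any $x$ with counts $\ell+k\mathbf 1_1$ can be turned into one with the same counts and $z=z_1$ by changing at most $2k$ coordinates.
At most $(nd+1)^{2k}$ lists $x$ lead to the same result, and Eq.~\ref{eq:smooth} applies.

Replace $w(y,z)$ by $w(y,z_1)$.
Since $q$ is omitted within the burst, the weight at its end now factorizes.
The lineages listed in $y$ move independently, so $v$ evolves by Eq.~\ref{eq:filter} with $q=0$.
The nodes in the burst form a forest.
Each of its trees gives a vector of $d$ weights to its outgoing lineage, with the demes of its incoming lineages summed out.
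These vectors are computed by pruning \citep{Felsenstein1981}, and $\hat w$ at the end of the burst is their convolution with the evolved $v$.
In the last burst, we sum over the deme of the root instead.

By Eq.~\ref{eq:close}, then, $\hat w$ after a burst is within a factor $n^{O(k)}$, entry by entry, of an explicit nonnegative linear function of $\hat w$ before it.
The first burst has no incoming lineages and is computed exactly.
All the maps are nonnegative, so the errors multiply, and the values of $k$ sum to less than $2n$.

The computation uses only sums and products of nonnegative numbers, and exponentials of matrices of polynomial size with nonnegative off-diagonal entries.
The nonzero entries of these exponentials have logarithms bounded by a polynomial in the input length and $T$.
The Taylor series therefore computes them to the required relative accuracy in polynomial time.
\end{proof}

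\para{Two demes and the permanent}
With two demes, a migration removes a lineage from one count and adds it to the other.
We now represent this as the movement of a unit of flow between an edge of the genealogy and a common pool.

\begin{thm}\label{thm:perm}
If $d=2$, then the weight $W(\sigma)$ of a given coloring of a given genealogy has a randomized approximation scheme.
\end{thm}

\begin{proof}
We may assume that $T>0$, that $\kappa=(\gamma_1+\gamma_2)/2>0$, and that $A_\sigma$ has positive probability, since the other cases are trivial.
It suffices to approximate $Z=\E_\sigma[e^{-H};A_\sigma]$.
Let $K\ge4n$ be an integer, put $h=1/(\kappa K)$ and $t_j=jh$, and let $J=\lceil T/h\rceil$.

\emph{Discretization.}
Let $H'=h\sum_{j=0}^{J-1}q(\ell(t_j))$, and let $N$ be the total number of jumps.
Each jump, and each start or end of an edge, changes $q$ by at most $\bar\gamma n$.
Hence $|H-H'|\le\theta(N+4n)$, where $\theta=\bar\gamma nh\le1$.
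The function $\varphi(s)=\log\E_\sigma[e^{-H+sN};A_\sigma]$ is convex and nondecreasing, so
\[
|\varphi(\pm\theta)-\varphi(0)|\le\theta\,\bigl(\varphi(1)-\varphi(0)\bigr).
\]

To bound the right side, put $m=\max(m_{12},m_{21})$ and consider one edge, of length $t$, from deme $i$ to deme $j$.
Let $\rho=1$ if $i=j$, and $\rho=m_{ij}t$ otherwise.
The edge ends in $j$ with probability at least $\rho e^{-mt}$.
It does so with $2a$ jumps more than the minimum with probability at most $\rho(mt)^{2a}/(2a)!$.
Given that it ends in $j$, its number of jumps $N_e$ therefore satisfies $\E[e^{N_e}]\le e^{1+4mt}$.
Since $0\le H\le\bar\gamma n^2T$, we obtain $\varphi(1)-\varphi(0)=O(n^2(1+T))$.
Replacing $H$ by $H'$ thus changes $\log Z$ by $O(n^3(1+T)/K)$.

\emph{The count.}
Let $k_j$ be the number of edges alive at $t_j$, which is known, and let $x_j=\ell_2(t_j)$.
Then
\[
q(\ell(t_j))=\kappa x_j^2+\lambda_jx_j+\gamma_1\binom{k_j}{2},\qquad \lambda_j=\frac{\gamma_1-\gamma_2}{2}-\gamma_1k_j.
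\]
For $0\le x\le n$, we have
\[
\binom{2K}{K+x}\Big/\binom{2K}{K}=\prod_{i=1}^x\frac{K-i+1}{K+i}=\exp\bigl(-h\kappa x^2+O(n^3/K^2)\bigr).
\]
Put $y_j=e^{-h\lambda_j}$.
Up to an explicit factor, and with a total error of $O(n^3(1+T)/K)$ in the logarithm, $Z$ equals
\begin{equation}\label{eq:binom}
\E_\sigma\Biggl[\,\prod_{j=0}^{J-1}\binom{2K}{K+x_j}\,y_j^{K+x_j};\ A_\sigma\Biggr].
\end{equation}

\emph{The network.}
We construct a directed network whose arcs have weights and can carry a flow of $0$ or $1$.
The weight of a flow is the product of the weights of the arcs that it uses.
For $0\le j\le J$, the \emph{cell} $(t_j-h,t_j]$ has a pool vertex $z_j$.
For $j<J$, there are $2K$ parallel arcs from $z_j$ to $z_{j+1}$, each of weight $y_j$.
We place a supply of $K$ at $z_0$ and a demand of $K$ at $z_J$.

Cut each edge of $G$ at the times $t_j$ at which it is alive.
Assign each resulting piece to the cell in which it ends.
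A piece of length $t$, in the cell with pool vertex $z$, receives two vertices $o$ and $o'$.
With $P=P(t)$, it also receives three arcs:
\[
o\to z\ \text{ of weight }\frac{P_{12}}{P_{22}},\qquad
z\to o'\ \text{ of weight }\frac{P_{21}}{P_{22}},\qquad
o\to o'\ \text{ of weight }\frac{\det P}{P_{22}^2}.
\]
The last weight is positive, because $\det P=e^{-(m_{12}+m_{21})t}$.
Consecutive pieces of an edge are connected by a \emph{joining arc} of weight $1$, from $o'$ in the first to $o$ in the second.
Flow on this arc will mean that the edge is in deme $1$ at that time.

Each edge $e$ has one unit of supply.
It is placed at the first vertex of $e$ if $\sigma(e^-)=1$, and otherwise at the pool vertex of the first piece.
Likewise, $e$ has one unit of demand, at its last vertex if $\sigma(e^+)=1$, and otherwise at the pool vertex of the last piece.

Fix the flows on the joining arcs, and sum over the flows on the three arcs of one piece.
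The transition from deme $i$ to deme $i'$ receives the weight $P_{ii'}/P_{22}$.
For $i=i'=1$, there are two routes, and their weights sum to $(\det P+P_{12}P_{21})/P_{22}^2=P_{11}/P_{22}$.
In each other case, the flow is unique.

The vertices of cells $0,\dots,j$ have net supply $K+k_j$.
No arc enters this set, and only the joining arcs at $t_j$ and the $2K$ pool arcs leave it.
The pool arcs therefore carry $K+x_j$ units.
Conversely, these values ensure conservation at the pool vertices whenever flow is conserved at the others.
Summing over the choice of pool arcs gives the factors in Eq.~\ref{eq:binom}.
Thus the total weight of all flows is Eq.~\ref{eq:binom} divided by the product of $P_{22}$ over the pieces.

\emph{The permanent.}
For each vertex $v$ of the network, let $n_v$ be its in-degree plus its net supply.
These numbers are nonnegative, since a flow exists, and they sum to the number of arcs.
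Form a square matrix with one row for each arc and $n_v$ columns for each vertex $v$.
The row of an arc $u\to v$ contains the weight of the arc in the columns of $u$, contains $1$ in the columns of $v$, and is zero elsewhere.
Assign each arc to its tail if it carries flow, and to its head if it does not.
Flow is conserved exactly when every vertex $v$ is assigned $n_v$ arcs.
Hence the permanent equals $\prod_vn_v!$ times the total weight of the flows.

Choosing $K$ to be a large multiple of $n^3(1+T)/\eps$ gives a matrix of polynomial size, and an error of at most $\eps/4$ in the logarithm.
Its nonzero entries can be replaced by rationals with sufficiently small relative error, using polynomially many bits.
The theorem now follows from (iii).
\end{proof}

\begin{corol}\label{cor:two}
Let $d=2$.
If $\gamma_1\gamma_2=0$ or $m_{12}=m_{21}=0$, then $L(G)$ has a randomized approximation scheme.
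In every other case, it is NP-hard to approximate $L(G)$ within $\exp(n^{1-\eps})$, for each $\eps>0$.
\end{corol}

\begin{proof}
Under either of the first conditions, at most one coloring has positive weight, and it is easily found.
Apply Theorem~\ref{thm:perm} to it.
The other cases fall under Theorem~\ref{thm:hard}.
\end{proof}

\section{Illustrative examples}
\label{sec:illus}

\para{Symmetric island model}
Let $\gamma_1=\gamma_2=1$ and $m_{12}=m_{21}>0$.
Then $r=1$, and we may take $s_1=s_2=3$ and $\eta_1=\eta_2$.
Each unit has three tips from each island, and $n=18\nu B$.
In a window, the integrand of $H^\circ$ is exactly a constant plus $z^2$, so each uncut link costs a factor $e^{-\beta}$.
The likelihood of this tree behaves like the partition function of an antiferromagnetic Ising model on the input graph.
Theorems~\ref{thm:hard} and~\ref{thm:counts} place the best attainable error in the log likelihood between $n^{1-\eps}$ and $O(n\log n)$, unless $\mathrm{P}=\mathrm{NP}$.

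\para{Source-sink model}
Let $\gamma_1=\gamma_2=m_{12}=1$ and $m_{21}=0$.
We may take $b=1$.
Then $M_j=F_j-2k_j+1$, and
\[
q_j(x)-q_j(k_j)=(x-k_j)^2.
\]
A lineage that has moved can never return, so a spine remembers its state through windows of any length.
This is why Theorem~\ref{thm:counts} has no counterpart for this model.

\para{Seed-bank coalescent}
Let $\gamma_1=1$, $\gamma_2=0$, and $m_{12}=m_{21}=1$.
For a piece of length $t$, the two pool arcs have weight $\tanh t$ and the direct arc has weight $1-\tanh^2t$.
The pool spacing is $h=2/K$.
The exact filter has $2^\ell$ states when $\ell$ lineages are alive, yet the likelihood is approximated by a single permanent of polynomial size.

\section{Discussion}
\label{sec:discussion}

Two features of Eq.~\ref{eq:lik} combine to make it hard.
Branch points of unknown deme tie many lineages together, and the lineage counts couple lineages that are alive at the same time.
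Without the second feature, pruning computes the likelihood.
Without the first, and with two demes, the likelihood reduces to a permanent.

Theorem~\ref{thm:hard} applies to every polynomial-time method, including those that treat lineages as independent.
Unless $\mathrm{P}=\mathrm{NP}$, each deterministic method of this kind errs by more than $n^{1-\eps}$ in the log likelihood on some genealogies, even in the symmetric two-island model.
Corollary~\ref{cor:sample} gives the corresponding limit for Markov chain methods.
Unless $\mathrm{NP}=\mathrm{RP}$, no efficiently simulated chain on migration histories mixes in polynomial time for every fixed genealogy.
Any general guarantee for these methods must therefore make assumptions about the tree.

These are worst-case statements.
Our hard genealogies contain multifurcations, or nearly simultaneous branch points, and they are very unlikely under the model.
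We have proved nothing about typical genealogies.
We have also not found the best exponent for contemporaneous samples when the migration graph has a cycle.
The scheme of Theorem~\ref{thm:perm} has polynomial running time, but the degree is large, and we do not propose it as a practical algorithm.

The pool construction relies on there being a single free count.
It does not cover three or more demes with known branch points, or seed banks with several dormant states.
The recent approximation scheme of \citet{Chen2026}, which applies to a wider class of sums than permanents, may be useful there.
It also remains to carry the classification over to the structured population processes of \citet{King2024}, in which the deme sizes are themselves random.

\end{document}
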